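# Distribution Network Reconfiguration with Guaranteed Losses via a Bounded-Width Encoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a register encoding for distribution network reconfiguration that guarantees both radiality and near-minimal loss under nonlinear alternating current power flow (ACPF). For a network with $p$ ties, the register has at most $\lceil p(13+\log_2(1/\varepsilon))\rceil$ qubits, regardless of the number $n$ of buses. It is never wider than the branch-exchange register of Crum *et al.*, and it contains a configuration within a factor $1+\varepsilon$ of the minimum loss, which quantum search can locate. A window algorithm reaches the same accuracy in polynomial time on networks of bounded degree and treewidth. Both guarantees assume consuming loads, inductive lines, and an optimum whose linearized voltage drop is at most 10%. We also prove that approximating the minimum loss within a factor $cn/\log^2 n$ is NP-hard with a single source, where only APX-hardness was known. Under the gap exponential time hypothesis, the linear dependence of the register width on $p$ is optimal. All results are analytical.

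## I. Introduction

A distribution network carries power from substations to consumers, and it is built with spare lines so that service can survive a fault. In operation, enough switches are left open that each consumer has exactly one path to a source. The choice of open switches determines how much power the lines dissipate. Distribution network reconfiguration (DNR) asks for the radial configuration of least loss.

Classical work on DNR began with heuristics [1–3] and now includes mixed-integer convex programs [4], exponential-time search with an error bound [5], and an exact method for certain networks with one redundant line [6]. Worst-case approximation ratios have been studied for a quadratic loss model that ignores voltage variation. For a single source, Gupta *et al.* obtain ratios $n$ and $p+1$ [7], and Ito *et al.* prove NP-hardness on grids with three rows [8]. Wallisch *et al.* obtain $O(\sqrt n)$ for uniform resistances and prove APX-hardness in general [9]. Their stronger lower bounds, $\Omega(\log^2 n)$ and $n^{1-\varepsilon}$, require two or many sources with prescribed injections. Quantum formulations enforce radiality through penalties [10, 11] or tree-preserving mixers [12].

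The closest work is that of Crum *et al.* [13], whose branch-exchange register decodes every bit string to a radial configuration. They search it with surrogate-assisted quantum imaginary-time evolution and evaluate candidates by ACPF. The register grows with the number of buses, so they shrink it by fixing switches or by optimizing a rolling window of ties. Either step can exclude the optimum, and the search has no accuracy guarantee. Four of their ten cases end 0.2%–2.18% above the reference loss.

Here we replace both reductions by methods with proved accuracy for the ACPF loss. The first is a rule that keeps $O(p/\varepsilon)$ switches and holds the others closed. The second is a window method that retains enough boundary information to be globally accurate. We know of no earlier $1+\varepsilon$ guarantee of either kind for DNR. We then show that no efficient method can give comparable guarantees on all networks. This determines the approximability of single-source DNR up to a factor $O(\log^2 n)$.

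Section II describes the methods, Section III states the guarantees and their limits, and Section IV concludes. The appendices contain the derivations.

## II. Methods

We use a balanced per-unit model without shunts. All sources have voltage 1 and are merged into bus 0, and branches joining two sources are discarded. The network has $n$ buses and a branch set $E$ consisting of switches and fixed branches. The radial set $\mathcal F$ consists of the spanning trees that contain every fixed branch. Each leaves $p=|E|-n+1\ge1$ switches open.

The constant-power loads $s_u$ and the impedances $z_e$ lie in the closed first quadrant $\mathbb C_+$, and $r_e=\operatorname{Re}z_e$. For $T\in\mathcal F$, let $D_e$ be the set of buses downstream of $e$, and let $\pi(u)$ be the path from the source to $u$. The ACPF equations are

$$
V_u=1-\sum_{e\in\pi(u)}z_eI_e,\qquad I_e=\sum_{w\in D_e}\overline{s_w/V_w}. \tag{1}
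$$

The loss $L(T)$ is the least value of $\sum_e r_e|I_e|^2$ over solutions of Eq. (1), and is infinite if there is none. Lemma 1 shows that the high-voltage solution attains it. We also define

$$
A_e=\sum_{w\in D_e}|s_w|,\qquad h(T)=\sum_{e\in T}r_eA_e^2,\qquad \kappa(T)=\max_u\sum_{e\in\pi(u)}|z_e|A_e. \tag{2}
$$

For real loads, $h$ is the quadratic loss of Refs. [7–9]. The quantity $\kappa$ bounds the linearized voltage drop. Our reference value is

$$
L^*=\min\{L(T):T\in\mathcal F,\ \kappa(T)\le 1/10\}, \tag{3}
$$

and we assume this set is nonempty. Whenever some loss-minimizing configuration has $\kappa\le1/10$, $L^*$ is the global minimum. Throughout, $0<\varepsilon\le1$, and the running times of our algorithms count arithmetic operations, including square roots.

**Table I.** Principal notation.

| Symbol | Meaning |
|---|---|
| $n,\ p,\ q$ | Numbers of buses, ties, and register qubits |
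| $L,\ h,\ \kappa$ | ACPF loss, quadratic loss, and drop bound |
| $\mathcal F_\varepsilon$ | Radial configurations left after switch selection |
| $\omega$ | Largest number of branches in a window |

### A. Bounded-Width Encoding

*Chains and stubs.* Repeatedly remove non-source buses of degree one. The removed parts are *laterals*, and the remainder is the *core*. A *junction* is the source or a bus of core degree at least three. The junctions divide the core into paths, possibly closed, called *chains*.

If there are $J$ junctions and $c$ chains, then $c=J-1+p$ and $2c\ge3(J-1)+1$. Hence $c<3p$. A radial configuration opens no lateral branch and at most one branch per chain, so it opens exactly $p$ chains. An opened chain splits into a left and a right *stub*. Each stub includes its laterals and hangs from a junction.

*Switch selection.* Consider a chain with buses $u_0,\dots,u_k$ and branches $e_i=u_{i-1}u_i$ of impedance $z_i$ and resistance $r_i$. Suppose $e_j$ is open. Let $t_j$ be the sum of $|s_u|$ over the left stub, and let $y_j$ be the contribution of that stub's laterals to $h$. Every other chain branch $e_i$ then has $A_{e_i}=|t_i-t_j|$. Define

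$$
g_j=y_j+\sum_{i<j}r_i(t_j-t_i)^2,\qquad
d^{\rm L}_j=\sum_{i<j}|z_i|(t_j-t_i),\qquad
d^{\rm R}_j=\sum_{i>j}|z_i|(t_i-t_j). \tag{4}
$$

These are the quadratic loss of the left stub and the drops along the two stubs.

Let $R=\sum_ir_i$. Choose a *pivot* $\mu$ with $\sum_{i<\mu}r_i\le R/2$ and $\sum_{i>\mu}r_i\le R/2$. For $j\le\mu$, set

$$
\Phi_j=\frac{t_j}{t_\mu}+\frac{g_j}{g_\mu}+\min(d^{\rm L}_j,1)+\bigl[1-\min(d^{\rm R}_j,1)\bigr], \tag{5}
$$

with $0/0=0$. Each of the four terms lies in $[0,1]$ and is nondecreasing in $j$.

**Algorithm 1.** Construct the register.

1. Set $\delta=\varepsilon/64$ and find the chains.
2. On each chain, group the indices $j\le\mu$ by the value of $\lfloor\Phi_j/\delta\rfloor$. Keep the first and last switch in each group.
3. Repeat step 2 with each chain reversed, using the same pivot branch.
4. Hold closed every switch that was not kept. Call the remaining radial set $\mathcal F_\varepsilon$.
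5. Compute $N=|\mathcal F_\varepsilon|$ and allocate $q=\lceil\log_2N\rceil$ qubits.

*Decoder.* We use spanning-tree unranking, due to Colbourn, Day, and Nel [14]. The matrix-tree theorem counts the trees with prescribed open and closed branches by one determinant. Read the register as an integer and reduce it modulo $N$ to obtain $x$. Then process the kept switches in order. If $N'$ completions have the current switch open, open it when $x<N'$. Otherwise close it and replace $x$ by $x-N'$.

*Radiality, aliases, and width.* At each step, $x$ is smaller than the number of remaining completions. The procedure is therefore a bijection from $\{0,\dots,N-1\}$ to $\mathcal F_\varepsilon$. Since $2^q<2N$, each configuration has one or two bit strings, or aliases.

Each half of a chain has at most $4/\delta+1\le257/\varepsilon$ groups, so a chain keeps at most $1028/\varepsilon$ switches. Choosing the opened chains and then their switches gives

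$$
N\le\binom{3p}{p}\left(\frac{1028}{\varepsilon}\right)^p\le\left(\frac{27}{4}\cdot\frac{1028}{\varepsilon}\right)^p<\left(\frac{2^{13}}{\varepsilon}\right)^p. \tag{6}
$$

### B. Quantum Search

Given oracle access to $2^q$ values, the Dürr–Høyer algorithm finds a minimizer with probability at least $1/2$ using $O(2^{q/2})$ queries [15]. Our oracle decodes the register and returns infinity if $\kappa>2/9$. Otherwise it iterates Eq. (1) to obtain the loss with relative error $\varepsilon/5$. By Lemma 2, this takes $O(\log(2/\varepsilon))$ sweeps. The oracle needs polynomially many gates and work qubits, which are not counted in $q$.

### C. Extending to Networks with Many Ties

*Windows.* A *window cover* is a family of branch sets, arranged as the nodes of a tree, with two properties:

- The branches at any one non-source bus lie in a common window.
- The windows containing any one branch form a connected subtree.

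Let $\omega$ be the largest window size. Suppose the network without its source has treewidth $w$, and non-source buses have degree at most $d$. Replacing each bus in a tree decomposition by its incident branches then gives $\omega\le(w+1)d$.

*Certificates.* Write $a\succeq b$ when $a-b\in\mathbb C_+$, and index each branch of $T$ by its downstream bus. A *certificate* for $T$ consists of $S_j\in\mathbb C_+$ and $v_j>0$, with $v_0=1$ and $\ell_j=|S_j|^2/v_j$. For each bus $j$ with parent $i$, it must satisfy

$$
S_j\succeq s_j+\sum_{k\text{ child of }j}(S_k+z_k\ell_k),\qquad
v_j\le v_i-2\operatorname{Re}(\bar z_jS_j)-|z_j|^2\ell_j. \tag{7}
$$

Its cost is $\sum_jr_j\ell_j$. With equalities, Eq. (7) is the branch-flow form of ACPF [3].

*Labels.* Choose $W\ge2$ so that all nonzero real and imaginary parts of loads and impedances lie in $[1/W,W]$. Set $\gamma=\varepsilon/(24n)$. Let $\Gamma$ consist of zero and the integer powers of $1+\gamma$ in $[W^{-3}/2,\,3nW]$.

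A switch may be labeled open. Otherwise, the label of a branch specifies a direction $i\to j$ with $j\ne0$, a depth in $\{1,\dots,n-1\}$, and values of $S_j,v_i,v_j$ with components in $\Gamma$. These values must satisfy $v_j>0$ and the second inequality of Eq. (7). Branches leaving the source have depth 1 and $v_0=1$.

**Algorithm 2.** Optimize over windows.

1. At each non-source bus $j$, require exactly one incoming branch, and require outgoing depths to exceed the incoming depth by one.
2. Also require that the closed branches at $j$ agree on $v_j$ and satisfy the first inequality of Eq. (7).
3. Assign each bus constraint and each branch cost to one window containing its branches.
4. Process the windows from the leaves inward. For each labeling of a window, store the least cost of a valid extension to the windows below it.
5. Return the closed branches of a least-cost labeling.

Steps 3–5 are standard nonserial dynamic programming [16]. Bienstock and Muñoz used discretization and bounded treewidth to approximate optimal power flow up to a tolerance in the constraints [17]. Here the rounding is one-sided, so the output has an exact ACPF solution and a relative loss guarantee.

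## III. Results

### A. Register Width and Loss

**Theorem 1.** *Algorithm 1 runs in polynomial time. Every register state decodes in polynomial time to a radial configuration with at most two aliases, and*

$$
q\le\min\Bigl\{\lceil\log_2|\mathcal F|\rceil,\ \bigl\lceil p\,(13+\log_2(1/\varepsilon))\bigr\rceil\Bigr\}. \tag{8}
$$

*Some state decodes to a configuration $T'$ with $L(T')\le(1+\varepsilon)L^*$ and $\kappa(T')\le2/9$. With probability at least $1/2$, quantum search returns a configuration of loss at most $(1+2\varepsilon)L^*$ after $O((2^{13}/\varepsilon)^{p/2})$ ACPF evaluations.*

Section II A proves the decoding and width claims, and Appendix B constructs $T'$. The last claim follows from Section II B, because $(1+\varepsilon)(1+\varepsilon/5)/(1-\varepsilon/5)\le1+2\varepsilon$.

The branch-exchange register covers $\mathcal F$, so it has at least $\lceil\log_2|\mathcal F|\rceil$ qubits and is never narrower than ours. The difference can be arbitrarily large. On $p$ loops of $k$ switches that meet at the source, it uses $p\lceil\log_2k\rceil$ qubits, while the second bound in Eq. (8) does not depend on $k$.

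Table II compares the unreduced small cases of Ref. [13]. The savings at these sizes already follow from the known unranking step. The contribution of switch selection is the bound that is independent of $n$.

**Table II.** Register widths. The first count is from Ref. [13], and the others are the spanning-tree counts of the standard topologies.

| Network | Radial configurations | Qubits in Ref. [13] | Bound from Eq. (8) |
|---|---|---|---|
| 14-bus | 190 | 11 | 8 |
| 33-bus | 50,751 | 21 | 16 |
| 69-bus | 407,924 | 26 | 19 |

### B. Window Accuracy

**Theorem 2.** *Given a window cover of polynomial size, Algorithm 2 returns a radial configuration with $L\le(1+\varepsilon)L^*$ in time $(n\log_2W/\varepsilon)^{O(\omega)}$.*

Appendix C gives the proof. For bounded degree and treewidth, this is a fully polynomial approximation scheme for the ACPF loss, however many ties there are. Exact minimization on such networks is NP-hard already in the quadratic model [8].

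### C. Limits on General Networks

We use the following promise problem. A Boolean formula has $M$ clauses of one to three literals, and each variable occurs in between 1 and $C$ clauses. Either the formula is satisfiable, or every assignment violates at least $\xi M$ clauses.

For suitable constants $C$ and $\xi>0$, distinguishing these cases is NP-hard [18]. The gap exponential time hypothesis (Gap-ETH) [19], combined with the linear-size occurrence reduction of Ref. [20], states that it requires time $2^{\Omega(M)}$ for suitable constants.

**Theorem 3.** *The following hold for both $L$ and $h$, even with one source, real loads, positive real impedances, all branches switchable, and $\kappa\le1/10$ for every radial configuration.*

*(a) For some constant $c>0$, approximating the minimum within a factor $cn/\log^2n$ is NP-hard. The same holds with $p$ in place of $n$.*

*(b) Assume Gap-ETH and fix $\rho\ge1$. Suppose an encoding can be constructed and decoded in classical polynomial time, and always represents a configuration within a factor $\rho$ of the minimum. Then its worst-case width is $\Omega(p)$.*

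Appendix D gives the proof. Part (a) raises the single-source lower bound from a constant [9] to within $O(\log^2n)$ of the ratio $n$ achieved in Ref. [7]. Unless $\mathrm{NP}\subseteq\mathrm{BQP}$, it also applies to every hybrid quantum-classical workflow of polynomial total cost. Part (b) and Theorem 1 together show that, under Gap-ETH, the optimal width at fixed accuracy is $\Theta(p)$.

## IV. Conclusion

The number of ties, rather than the number of buses, governs the register needed for near-optimal reconfiguration. A simple rule selects $O(p/\varepsilon)$ switches that preserve the ACPF optimum to within $1+\varepsilon$. Narrow networks admit the same accuracy in polynomial time. On general networks, efficient algorithms can improve on the known ratio $n$ by at most a polylogarithmic factor, under the stated complexity assumptions.

These are worst-case results, and we report no simulations, hardware runs, or new benchmark losses. The constants are conservative. Switch selection need not remove any switch from a short chain, and the tables of Algorithm 2 are large. The quantum search needs a coherent ACPF oracle and is therefore suited to fault-tolerant hardware. The accuracy guarantees do not cover net generation, capacitors, regulators, or unbalanced phases. Extending them to these cases, and removing the factor $\log^2n$ from Theorem 3, remain open.

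## Appendix A: Power-Flow Bounds

This appendix concerns one fixed rooted tree. Lemmas 1 and 2 use known monotonicity [21] and fixed-point [22] arguments, which we include in the form needed here.

### 1. Comparison

**Lemma 1.** *If a certificate exists, then Eq. (1) has a solution whose squared currents are at most, and whose squared voltages are at least, those of every certificate. In particular, $L$ is at most the cost of any certificate, and deleting a pendant subtree cannot increase $L$.*

*Proof.* A solution of Eq. (1) gives a certificate with equalities through $S_j=V_j\bar I_j$ and $v_j=|V_j|^2$. Conversely, given a certificate with equalities, define $\bar I_j=(S_j+z_j\ell_j)/V_i$ and $V_j=V_i-z_jI_j$ outward from the source. Substitution gives $|I_j|^2=\ell_j$, $|V_j|^2=v_j$, and $V_j\bar I_j=S_j$. Dividing the power balance by $V_j$ gives the current balance, so Eq. (1) holds.

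Now treat $\ell\ge0$ as a free vector, and define $S(\ell)$ and $v(\ell)$ by the equalities in Eq. (7). Since the data lie in $\mathbb C_+$, $S(\ell)$ is nondecreasing and $v(\ell)$ is nonincreasing.

Let $(\hat S,\hat v,\hat\ell)$ be a certificate and let $0\le\ell\le\hat\ell$. Induction from the leaves gives $\hat S\succeq S(\ell)$. Induction from the source then gives $v(\ell)\ge\hat v>0$. The map $\ell_j\mapsto|S_j(\ell)|^2/v_j(\ell)$ is thus continuous and monotone, and it sends this box into itself.

Its iterates from zero increase to a fixed point. They do not depend on the certificate, which proves the first claim. Finally, a certificate remains valid when a pendant subtree is deleted, and its cost does not increase. ∎

We call this solution the *operating solution*.

### 2. Solvability

**Lemma 2.** *If $\kappa\le m(1-m)$ with $1/2<m\le1$, the operating solution exists and*

$$
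m\le|V_u|\le1,\qquad |I_e|\le A_e/m,\qquad h/2\le L\le h/m^2.
$$

*For real loads, $L\ge h$. If $\kappa\le2/9$, then $O(\log(2/\eta))$ iterations of Eq. (1) give $L$ with relative error $\eta$.*

*Proof.* On the set $\max_u|V_u-1|\le1-m$, the right side of Eq. (1) differs from 1 by at most $\kappa/m\le1-m$. It is also Lipschitz with constant $\kappa/m^2<1$, so it has a unique fixed point in this set.

By Lemma 1, the operating solution has $|V_u|\ge m$. Equation (1) then places it in the same set, so it is that fixed point. This gives the upper bounds on $|I_e|$ and $L$.

Equation (7) gives $v_j\le1$ and $S_j\succeq\sum_{w\in D_j}s_w$. Hence $|I_j|\ge|S_j|\ge A_j/\sqrt2$, and the factor $\sqrt2$ is absent for real loads.

For $m=2/3$, the Lipschitz constant is at most $1/2$. After $k$ iterations the current errors are $O(2^{-k})A_e$, so the loss error is $O(2^{-k})h=O(2^{-k})L$. ∎

We use $m=7/8$ when $\kappa\le1/10$ and $m=2/3$ when $\kappa\le2/9$.

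### 3. Added load

**Lemma 3.** *Let $s^+=s+b$, where $b_u\in\mathbb C_+$ and $|s_u^+|=|s_u|+|b_u|$. Mark quantities for the loads $s^+$ with a superscript $+$, and define*

$$
B_e=A_e^+-A_e,\qquad \beta=\max_{u:\,s_u\ne0}\ \sum_{e\in\pi(u)}|z_e|B_e .
$$

*If $\kappa\le1/10$ and $\kappa^+\le2/9$, then*

$$
L^+-L\le10\beta h^++\tfrac94(h^+-h). \tag{A1}
$$

*Proof.* Let $\eta$ be the largest value of $|V_u^+-V_u|$ over buses with $s_u\ne0$. Lemma 2 gives $|V_u|\ge7/8$ and $|V_u^+|\ge2/3$, so

$$
|I_e^+-I_e|\le\tfrac{12}{7}\eta A_e+\tfrac32B_e .
$$

Summing along paths gives $\eta\le\frac{12}{70}\eta+\frac32\beta$, and hence $\frac{12}{7}\eta\le3.2\beta$. Since $|I_e^+|+|I_e|\le\frac32(A_e^++A_e)$,

$$
|I_e^+|^2-|I_e|^2\le\bigl(3.2\beta A_e+\tfrac32B_e\bigr)\tfrac32(A_e^++A_e)\le9.6\beta(A_e^+)^2+\tfrac94\bigl[(A_e^+)^2-A_e^2\bigr].
$$

Multiply by $r_e$ and sum over the branches. ∎

## Appendix B: Switch-Selection Derivation

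Let $T$ attain Eq. (3). We move each open switch of $T$ to a kept switch on the same chain. This produces a radial configuration $T'\in\mathcal F_\varepsilon$.

### 1. Rounding one chain

Suppose $T$ opens $e_j$. By symmetry, assume $j\le\mu$. Choose $e_{j'}$ from the group of $j$ as follows.

- **Case 1:** $t_j\ge t_\mu/2$. Take the last switch in the group, so the left stub grows.
- **Case 2:** $t_j<t_\mu/2$. Take the first switch in the group, so the right stub grows.

The terms of Eq. (5) are monotone, so each changes by less than $\delta$ between $j$ and $j'$. Let $\Delta=|t_{j'}-t_j|\le\delta t_\mu$ be the transferred load. Let

$$
H=y_k+\sum_ir_i(t_i-t_j)^2
$$

be the contribution of both stubs to $h(T)$. We claim that the growing stub satisfies three bounds:

1. Its load increases by at most a fraction $2\delta$.
2. Its drop, $d^{\rm L}$ or $d^{\rm R}$, increases by at most $\delta$.
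3. Its quadratic loss increases by at most $8\delta H$.

*Load.* In Case 1 the initial load is $t_j\ge t_\mu/2$. In Case 2 it is $t_k-t_j\ge t_\mu-t_j>t_\mu/2$. Together with $\Delta\le\delta t_\mu$, this proves the first bound.

*Drop.* The initial drop is at most $\kappa(T)\le1/10$. Its truncation at 1 changes by less than $\delta$ and so stays below 1. The truncation is therefore inactive, which proves the second bound.

*Loss.* The pivot satisfies $\sum_{i<\mu}r_i\le R/2\le\sum_{i\ge\mu}r_i$, and $t_i\ge t_\mu\ge t_j$ for $i\ge\mu$. Thus

$$
\begin{aligned}
g_\mu&\le y_k+2\sum_{i<\mu}r_i(t_j-t_i)^2+2(t_\mu-t_j)^2\sum_{i<\mu}r_i\\
&\le y_k+2\sum_{i<\mu}r_i(t_j-t_i)^2+2\sum_{i\ge\mu}r_i(t_i-t_j)^2\le2H .
\end{aligned}
$$

In Case 1 the increase is $g_{j'}-g_j\le\delta g_\mu\le2\delta H$.

In Case 2 the transferred laterals contribute $y_j-y_{j'}\le g_j-g_{j'}\le2\delta H$. The branches with $i\ge\mu$ show that $H\ge(R/2)(t_\mu/2)^2$, so $R\Delta^2\le8\delta^2H$. On each chain branch $e_i$ of the enlarged right stub, the downstream load rises from $\max(t_i-t_j,0)$ by at most $\Delta$. By the Cauchy–Schwarz inequality, these branches add at most

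$$
2\sqrt{R\Delta^2H}+R\Delta^2\le(2\sqrt8+8\delta)\,\delta H\le6\delta H .
$$

This proves the third bound.

### 2. Combining the chains

Form a tree $T^+$ from $T$ by attaching to each growing stub a *copy* of the buses, branches, and laterals it receives in $T'$. Leave the originals in place. Deleting the originals, which form pendant subtrees, gives $T'$. By Lemma 1 and Eq. (2),

$$
L(T')\le L(T^+),\qquad\kappa(T')\le\kappa(T^+).
$$

Apply Lemma 3 to $T^+$, taking $s$ to be the original loads and $b$ the copied loads. Under $s$ alone, the copies carry no current, so $L$, $h$, and $\kappa$ equal their values for $T$.

If $e$ belongs to an unopened chain, each stub lies wholly inside or wholly outside $D_e$. The first bound therefore gives $B_e\le2\delta A_e$. On the original laterals and on the other stubs, $B_e=0$.

A path from the source passes through unopened chains, then through at most one stub, and finally through at most one lateral. The second bound therefore gives

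$$
\beta\le2\delta\kappa(T)+\delta\le1.2\,\delta .
$$

A copied lateral adds at most $\kappa(T)$ to the drop, because its original lies in $T$. Hence

$$
\kappa(T^+)\le\tfrac1{10}+1.2\,\delta+\tfrac1{10}<\tfrac29 .
$$

On unopened chains, $A_e^2$ grows by a factor of at most $(1+2\delta)^2\le1+8\delta$. Combined with the third bound, this gives $h(T^+)\le(1+8\delta)h(T)$. Equation (A1), $\delta\le1/64$, and $h\le2L$ now yield

$$
L(T')-L(T)\le\bigl[12\delta(1+8\delta)+18\delta\bigr]h(T)\le63\,\delta L(T)\le\varepsilon L^*.
$$

This completes the proof of Theorem 1. ∎

## Appendix C: Window Derivation

*Every valid labeling gives a solvable configuration.* Each non-source bus has one incoming branch. Following these branches backward decreases the depth, so the walk must reach the source. The closed branches therefore form a tree in $\mathcal F$. The labels are a certificate for this tree, and Lemma 1 bounds its loss by their cost.

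*A low-cost labeling exists.* Let $T$ attain Eq. (3), and set $\lambda=(1+\gamma)^n\le1+\varepsilon/12$. Apply Lemma 3 with $b=\sigma s$ and $\sigma=\lambda-1\le1/12$. Then $\beta\le\sigma/10$ and $h^+=\lambda^2h$, so the loss $L^+$ of $T$ under the loads $\lambda s$ satisfies

$$
L^+-L^*\le\sigma\bigl[\lambda^2+\tfrac94(2+\sigma)\bigr]h\le6\sigma h\le\varepsilon L^*. \tag{C1}
$$

Let $(S,v,\ell)$ be the operating solution under $\lambda s$, and set $\theta_j=(1+\gamma)^{-\operatorname{depth}(j)}$. Obtain $\hat S_j$ by rounding both components of $\theta_jS_j$ down to $\Gamma$. Obtain $\hat v_j$ by rounding $\theta_jv_j$ up to $\Gamma$.

These values lie within the range of the grid. Lemma 2 gives $4/9\le v_j\le1$ and $|S_j|\le3nW$. A nonzero component of $S_j$ contains either a load component or a component of some $z_k\ell_k$ with $\ell_k\ge|S_k|^2\ge W^{-2}$. It is therefore at least $W^{-3}$ before scaling and at least $W^{-3}/2$ after rounding.

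The rounded values satisfy $\hat\ell_j=|\hat S_j|^2/\hat v_j\le\theta_j\ell_j$. Put $\theta'=\theta_j/(1+\gamma)$. Then $\theta'\lambda\ge1$, and $\theta'=\theta_k$ for each child $k$ of $j$. Hence

$$
\hat S_j\succeq\theta'S_j=\theta'\lambda s_j+\sum_k\theta_k(S_k+z_k\ell_k)\succeq s_j+\sum_k(\hat S_k+z_k\hat\ell_k).
$$

For the parent $i$ of $j$, we have $\theta_i=(1+\gamma)\theta_j$, so

$$
\hat v_j\le\theta_iv_j=\theta_i\bigl[v_i-2\operatorname{Re}(\bar z_jS_j)-|z_j|^2\ell_j\bigr]\le\hat v_i-2\operatorname{Re}(\bar z_j\hat S_j)-|z_j|^2\hat\ell_j .
$$

The rounded values thus form a valid labeling for the original loads. Its cost is at most $L^+$, which is at most $(1+\varepsilon)L^*$ by Eq. (C1).

*Running time.* The grid has $O(n\log(nW)/\varepsilon)$ points, so a branch has $\Lambda=O(n|\Gamma|^4)$ labels. A branch shared by two windows lies in every window between them. The recursion in Algorithm 2 therefore minimizes exactly over all valid labelings, using at most $\Lambda^\omega$ entries per window. This proves Theorem 2. ∎

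## Appendix D: Hardness Derivation

We encode truth assignments by a path through a chain of two-way choices, as in Ref. [23]. Forcing small demands to merge with a larger flow is related to the confluent-flow reductions of Ref. [24]. The additional idea here is to compound these merges over stages with geometrically increasing loads.

### 1. Construction

Take a formula from Section III C with $\nu$ variables, so that $M/C\le\nu\le3M$. Take $\xi$ rational, set $\alpha=1+\xi$, and fix an integer $K\ge1$.

Create buses $w_0,\dots,w_{K\nu}$. Between each consecutive pair, place two *literal buses*, each joined to both members of the pair. These *spine* branches have resistance $\alpha^{-2K}/(2K\nu)$. Divide the resulting $K\nu$ diamonds into consecutive stages $k=0,\dots,K-1$. Each stage has one diamond per variable, whose literal buses represent that variable and its negation.

Complete the network as follows.

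- Give $w_0$ load 1, and join $w_{K\nu}$ to the source with resistance $\alpha^{-2K}$.
- Join each literal bus of stage $k$ to the source with resistance $\alpha^{-2k}$.
- In stage $k$, add one bus of load $\alpha^k/M$ for each clause. Join it to that stage's buses for its literals, with resistance $\alpha^{-2k}$.

All other loads are zero. There are $n=2+K(3\nu+M)$ buses, and $3K\nu\le p\le3K\nu+2KM$. Thus $n,p=\Theta(KM)$.

### 2. Satisfiable formulas

Fix a satisfying assignment. Connect $w_0$ to the source along the spine through the false literals and then through $w_{K\nu}$. This path carries load 1 and contributes $2\alpha^{-2K}$ to $h$.

Connect each true literal bus directly to the source, and connect each clause bus to one of its true literals. In each stage, the clause branches contribute $1/M$ in total. A literal serving $a\le C$ clauses contributes $a^2/M^2\le Ca/M^2$, and these values of $a$ sum to $M$. The resulting spanning tree has

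$$
h\le h_0:=2\alpha^{-2K}+(C+1)K/M. \tag{D1}
$$

### 3. Formulas far from satisfiable

Suppose every assignment violates at least $\xi M$ clauses, and let $T$ be any spanning tree. Follow its path from $w_0$ toward the source, and let $e$ be the first branch that is not on the spine.

The branch $e$ leaves either a literal bus in some stage $k$ or the bus $w_{K\nu}$. In the latter case set $k=K$. In both cases $r_e=\alpha^{-2k}$.

Before reaching $e$, the path has crossed every diamond of every stage $k'<k$ through one of its literal buses. All these buses lie downstream of $e$. In each such stage, declare the visited literals false. At least $\xi M$ clause buses of that stage then have only visited buses as neighbors. Their parents in $T$ are among those neighbors, so they too lie downstream of $e$. Therefore

$$
A_e\ge1+\sum_{k'<k}\xi\alpha^{k'}=\alpha^k,\qquad h(T)\ge r_eA_e^2\ge1. \tag{D2}
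$$

### 4. Consequences

Multiply all loads by $\sigma=1/(10n\sum_us_u)$. Every resistance is at most 1, so every spanning tree now has $\kappa\le1/10$. With $h$ still denoting the unscaled value, Lemma 2 gives

$$
\sigma^2h\le L\le\tfrac43\sigma^2h .
$$

Consider any configuration within a factor less than $3/(4h_0)$ of the minimum of $L$ or of $h$. If the formula is satisfiable, this configuration has $h<1$ by Eq. (D1). Otherwise it has $h\ge1$ by Eq. (D2). Computing $h$ therefore decides the promise problem.

For part (a), take $K=\lceil\frac12\log_\alpha M\rceil$. The instance has polynomial size and $h_0=O(K/M)$. Since $n,p=\Theta(M\log M)$, the ratio $3/(4h_0)$ is $\Omega(n/\log^2n)$ and also $\Omega(p/\log^2p)$.

For part (b), choose a constant $K$ with $2\alpha^{-2K}\le1/(4\rho)$. For large $M$, we then have $h_0\le1/(2\rho)$, so $\rho<3/(4h_0)$, and $p=\Theta(M)$. Decoding all $2^q$ strings and testing whether any has $h<1$ decides the promise problem in time $2^q\operatorname{poly}(M)$. Gap-ETH therefore forces $q=\Omega(p)$ in the worst case. This proves Theorem 3. ∎
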